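\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tran}{\mathsf{T}}
\DeclareMathOperator{\Tr}{Tr}

\title{Markov chain quasi-Monte Carlo\\ at the quasi-Monte Carlo rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gibbs samplers often appear to converge at a better rate when their random inputs are replaced by a completely uniformly distributed (CUD) sequence. Chen, Dick and Owen gave conditions under which this replacement is consistent. We construct one deterministic CUD sequence for which the ordinary sample mean has error $n^{-1+o(1)}$, for every sufficiently smooth contracting chain and integrand. The sequence does not depend on the chain or its dimension, and the contraction may be arbitrarily weak. The result covers the pump and probit Gibbs samplers that motivated the subject. Under average contraction or coupling, with mild regularity, we show that a randomized shift register has root mean squared error $O(n^{-1/2}\exp(-c\sqrt{\log n}))$. In the worst case over a class of finite smoothness, no driving sequence does better, apart from the value of $c$.
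\end{abstract}

\section{Introduction}

A Markov chain Monte Carlo (MCMC) algorithm turns a stream of numbers $v_1,v_2,\ldots\in(0,1)$ into states $x_i=\phi(x_{i-1},u_i)$, where $u_i$ holds the next $d$ numbers of the stream. With an independent uniform stream, averages over $n$ steps have errors of order $n^{-1/2}$. In ordinary integration, quasi-Monte Carlo (QMC) points reduce the error to $O(n^{-1+\epsilon})$. Markov chain quasi-Monte Carlo (MCQMC) seeks the same gain by changing the stream and nothing else.

Tribble \cite{trib} observed large variance reductions, growing with $n$, for the Gibbs samplers of a pump failure model and a probit model. Motivated by these experiments, Chen, Dick and Owen \cite{cdo} proved that completely uniformly distributed (CUD) streams give consistent estimates on continuous state spaces, under coupling or contraction assumptions. They expected the largest gains for smooth functions in Gibbs samplers, but they did not obtain a rate.

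The obstacle is dimension. To accuracy $1/n$, a chain that contracts by a factor $\rho$ remembers about $\log n/\log(1/\rho)$ of its inputs. When $\rho$ is near one, $n$ points are too few to stratify even the leading binary digits of that many variables. We use the fact that the same map is applied at every step. It implies that the functions of the inputs produced by all smooth contracting chains lie very close to one linear space of dimension $n^{o(1)}$. It is then enough to balance the stream for that space.

Our main result is a single deterministic stream for which
\[
\Bigl|\frac1n\sum_{i=1}^n f(x_i)-\int f\,d\pi\Bigr|\le n^{-1+1/\log\log n}\qquad\text{for all large } n,
\]
whenever the update contracts and both it and $f$ are smooth, in senses defined below. Here $\pi$ is the stationary distribution. The state space and $f$ may be unbounded. We verify the hypotheses for the pump sampler, and for the probit sampler on every data set with a proper posterior.

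We also examine weaker hypotheses. Under the contraction or coupling conditions of \cite{cdo}, with mild regularity, a randomized shift register improves on Monte Carlo by a factor $\exp(-c\sqrt{\log n})$. Lower bounds show that a factor of this form is best possible. They also show that the worst-case exponent falls from $1$ to $1/2$ if we relax our smoothness condition to $C^r$, or our contraction condition to average contraction.

\subsection{Literature review}

Consistency on finite state spaces is due to Chentsov \cite{chentsov} and to Owen and Tribble \cite{ot}. Practical streams are given in \cite{trib,cmno,harase}.

The closest earlier rate result is in Chen's thesis \cite{chen}. It obtains $O(n^{-1+\epsilon})$ under strong contraction and further conditions. As Du and He \cite{duhe} explain, the sequence required there is tied to the contraction condition, and the bound is not for the usual error of the full sample mean. Liu \cite{liu} bounds the error of a Langevin algorithm driven by a shift register by $C_1n^{-1+\epsilon}+C_2h^{1/2}$. Here $h$ is the step size, and the second term includes the cost of truncating the memory of the chain.

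Dick, Rudolf and Zhu \cite{drz} and Dick and Rudolf \cite{dr} show that, for a given chain, there exists a stream with discrepancy $O((\log n/n)^{1/2})$. A rate near $1/n$ is obtained in \cite{drz} under an ``anywhere-to-anywhere'' condition, again as an existence result for a given chain. Novak and Rudolf \cite{nr} list explicit constructions with small error as an open problem. The recent accounts \cite{ddpz,owen26} still describe the known rates as resting on existence arguments or strong assumptions.

Array-RQMC and sequential QMC \cite{llt,gc,ddpz} improve on Monte Carlo over a fixed time horizon by sorting many parallel chains. Cipriano and Jurga \cite{cj} compute stationary means rapidly for systems of finitely many analytic contractions of an interval. These methods do not average a single run driven by a prescribed stream.

Our proofs borrow several ideas. Covering a compact class by small sets and expanding on each is the method of Cohen and DeVore \cite{cd}. The passage from a short exchange of information to a low rank representation is standard in communication complexity \cite{kn}. We reduce quadrature rules one step at a time, as in the recombination of Litterer and Lyons \cite{ll}. We order the resulting nodes by a rotor walk \cite{hp}, using a greedy rule for the chairman assignment problem \cite{tij}. Averaging over generator parameters is a familiar device \cite{nied}, and the lower bounds use a positivity argument of Cassels--Montgomery type \cite{mont}.

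\subsection{Outline}

Section \ref{sec:back} fixes notation. Section \ref{sec:main} states the three theorems. Section \ref{sec:ex} checks their conditions for specific samplers. Section \ref{sec:con} constructs the stream, and Section \ref{sec:disc} discusses what remains open. The longer proofs are in the Appendix.

\section{Background on MCQMC}\label{sec:back}

\subsection{Notation}

We write $|\cdot|$ for the maximum norm of a vector, the induced norm of a matrix, and the order of a multi-index. For a random variable, $\|\cdot\|_2$ is the $L^2$ norm. A \emph{cell of mesh $h$} in $\R^k$ is a set $\gamma+[0,h)^k$ with \emph{corner} $\gamma\in(h\Z)^k$. The standard normal CDF is $\Phi$. The letters $C$ and $c$ denote positive constants that may depend on the problem and may change between occurrences.

\subsection{Driving sequences}

A sequence $(v_i)$ is CUD if, for each $d$, its overlapping $d$-tuples are uniformly distributed in $[0,1]^d$. It is equivalent to require this, for each $d$, of the nonoverlapping tuples
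\[
u_i=(v_{d(i-1)+1},\ldots,v_{di});
\]
see \cite{chentsov} and \cite[equation (4)]{cdo}.

The chain is $x_i=\phi(x_{i-1},u_i)$ with a fixed start $x_0$. We assume that $\pi$ is stationary for it when the $u_i$ are independent and uniform.

Inverse CDFs are usually singular at $0$ and $1$, so for chains on $\R^s$ we measure smoothness in normal scores. Put $\xi_i=\Phi^{-1}(u_i)$ componentwise, and
\[
\psi(x,\xi)=\phi(x,\Phi(\xi)),\qquad z_i=(x_{i-1},\xi_i),\qquad x_i=\psi(z_i).
\]
Let $J$ be the Jacobian of $\psi$ in $x$, and let $J_i=J(z_i)$. We allow the integrand to depend on $z_i$, and write
\[
\hat\theta_n(f)=\frac1n\sum_{i=1}^nf(z_i),\qquad \theta(f)=\E f(X,\xi),
\]
where $X\sim\pi$ and $\xi\sim N(0,I_d)$ are independent. This includes functions of $x_i$, as well as functions of latent variables generated during a step.

\section{Convergence rates for MCQMC sampling}\label{sec:main}

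\subsection{Regularity conditions}

\begin{definition}[Tame function]\label{def:tame}
A $C^\infty$ function $g$ on $\R^k$, scalar or vector valued, is \emph{tame} if there is a $C$ such that
\[
|\partial^\alpha g(z)|\le(2+|\alpha|+|z|)^{C(|\alpha|+1)}\qquad\text{for all }z\text{ and }\alpha.
\]
\end{definition}

This is a Gevrey condition that allows polynomial growth. It holds for polynomials, and for functions that are bounded and analytic in a complex strip.

\begin{definition}[Stable update]\label{def:stable}
The update $\psi$ is \emph{stable} if the following hold for some $C\ge1$ and $0\le\rho<1$.
\begin{enumerate}
\item[(S1)] There are norms $\|v\|_x$ on $\R^s$, continuous in $(x,v)$, with $(2+|x|)^{-C}|v|\le\|v\|_x\le(2+|x|)^C|v|$ and
\[
\|J(x,\xi)v\|_{\psi(x,\xi)}<\|v\|_x\qquad\text{for all }x,\ \xi\text{ and }v\ne0.
\]
\item[(S2)] There is a measurable $V\ge0$ with $V(x)\le(2+|x|)^C$, $|x|\le(2+V(x))^C$ and
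\[
V(\psi(x,\xi))\le\rho V(x)+C(1+|\xi|)\qquad\text{for all }x\text{ and }\xi.
\]
\end{enumerate}
\end{definition}

The contraction factor in (S1) may approach one at infinity. A tame update that is a uniform contraction in a fixed norm $\|\cdot\|$ is stable. Indeed, $\|\psi(0,\xi)\|$ grows polynomially, so $V(x)=\|x\|^p$ satisfies (S2) for small $p>0$.

\subsection{Main result for smooth samplers}

As in \cite{cdo}, computation is in infinite precision. We count arithmetic, rounding, comparison, evaluation of elementary functions and $\Phi$, and finding a one-dimensional Gauss rule as operations.

\begin{theorem}\label{thm:main}
There is a CUD sequence $(v_i)_{i\ge1}$ in $(0,1)$ with the following property. For all $s,d\ge1$, every tame and stable update $\psi:\R^{s+d}\to\R^s$, every tame $f$ and every $x_0\in\R^s$,
\[
|\hat\theta_n(f)-\theta(f)|\le n^{-1+1/\log\log n}
\]
for all sufficiently large $n$. A deterministic algorithm computes $v_1,\ldots,v_n$ in $n^{1+o(1)}$ operations.
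\end{theorem}

The threshold on $n$ is uniform over problems that share $s$, $d$, $x_0$, the constants in Definitions \ref{def:tame} and \ref{def:stable}, and a contraction factor below one on each compact set.

The exponent is optimal. The sums $n(\hat\theta_n(f)-\theta(f))$ have increments $f(z_n)-\theta(f)$. By the theorem, the mean square of these increments tends to the stationary variance of $f$. So the error is not $o(1/n)$ unless that variance is zero. With weights and restarts, this barrier disappears.

\begin{corollary}\label{cor:weights}
For each large $n$ there are input strings of total length at most $n$, and positive weights $w_j$, with the following property. For any $\psi$ and $f$ as in Theorem \ref{thm:main}, run the chain from $0$ on the $j$th string, and let $f_j$ be the last value of $f$. Then $\sum_jw_jf_j-\theta(f)=O(n^{-A})$ for every $A>0$.
\end{corollary}

\subsection{Main result for average contraction and coupling}\label{sec:avg}

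Now let the states lie in a metric space $(\Omega,\varrho)$, with $\phi$ and $\varrho$ jointly measurable, and let $f$ be a measurable function of the state.

\begin{definition}[Average contraction]\label{def:avg}
The update \emph{contracts on average} if
\[
\varrho(\phi(x,u),\phi(x',u))\le\ell(u)\varrho(x,x')
\]
for a measurable $\ell$ such that, for uniform $u$ and some $p>0$,
\[
\E\log\ell(u)<0,\qquad \E\ell(u)^p<\infty,\qquad \E\varrho(\phi(x_0,u),x_0)^p<\infty.
\]
\end{definition}

This is the contraction hypothesis of \cite[Theorem 4]{cdo}, taken from \cite{af}. It also includes the coupling regions of \cite[Theorem 2]{cdo}, which are sets of inputs, of positive volume, on which $\phi$ does not depend on $x$. For those, use the discrete metric and let $\ell$ be $0$ on the region and $1$ elsewhere. Every bounded $f$ is then Lipschitz.

We need a quantitative substitute for the Riemann integrability assumed in \cite{cdo}. Let $F_t(u_1,\ldots,u_t)=f(x_t)$ for the chain started at $x_0$.

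\begin{definition}[H\"older regularity]\label{def:reg}
Let $u_1,\ldots,u_t$ be independent and uniform. Form $u_j'$ by keeping the first $k$ binary digits of each coordinate of $u_j$ and resampling the others. The problem is \emph{H\"older regular} if, for all $t,k\ge1$,
\[
\|F_t(u_1,\ldots,u_t)-F_t(u'_1,\ldots,u'_t)\|_2\le C^t2^{-ck}.
\]
\end{definition}

The driving sequence is a shift register of order $m$, with a random primitive polynomial and a random periodic mask. Let $h$ and $W$ be the powers of two with $\sqrt m\le h<2\sqrt m$ and $m^2\le W<2m^2$. Choose a generator $\alpha$ of the multiplicative group of $\F_{2^m}$ uniformly at random, and independent fair bits $\Delta_0,\ldots,\Delta_{hW-1}$. With $\Tr$ the trace to $\F_2$, form the bits
\[
\Tr(\alpha^j)+\Delta_{j\bmod hW},\qquad j\ge1.
\]
Each step of the chain reads the next $h$ bits. It assigns $\lfloor h/d\rfloor$ of them to each coordinate of $u_i$ as leading binary digits. All later digits are fresh fair bits.

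\begin{theorem}\label{thm:lfsr}
Suppose that $\phi$ contracts on average, $f$ is bounded and Lipschitz, and the problem is H\"older regular. For this driving sequence and $n=W(2^m-1)$,
\[
\|\hat\theta_n(f)-\theta(f)\|_2\le Cn^{-1/2}\exp\bigl(-c\sqrt{\log n}\bigr).
\]
\end{theorem}

\subsection{Lower bounds}

For an integer $r\ge1$, let $\mathcal P_r$ consist of the problems with $s=d=1$ and
\[
x_i=x_{i-1}/2+b(u_i),\qquad x_0=0,
\]
where $b\in C^r[0,1]$ and $f\in C^r(\R)$ have all derivatives of orders $0,\ldots,r$ bounded by one. These chains contract uniformly, but have limited smoothness.

Let $\mathcal P_{\rm av}$ consist of the problems with $s=d=2$ and
\[
x_i=x_{i-1}/2+b(u_{i1}),\qquad y_i=2u_{i2}y_{i-1}+1,\qquad (x_0,y_0)=(0,1).
\]
Here $b$ is any polynomial whose $j$th coefficient is at most $2^{-j}$ in absolute value. The integrand is $\Phi(y-\zeta)$, with any $\zeta>0$, multiplied by $1$, $\cos(xy)$ or $\sin(xy)$. Each $b$ is bounded by $4$ on the complex disc of radius $3/2$. So by Cauchy's estimates and the proof of Lemma \ref{lem:tame} below, these updates and integrands are tame with a common constant. The updates contract on average, with $\ell(u)=\max(1/2,2u_2)$ and $\E\log\ell=\log2-3/4<0$.

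For a class $\mathcal P$, define
\[
\mathcal E_n(\mathcal P)=\inf\ \sup_{(\phi,f)\in\mathcal P}\|\hat\theta_n(f)-\theta(f)\|_2,
\]
where the infimum is over all deterministic or random inputs $(u_1,\ldots,u_n)$.

\begin{theorem}\label{thm:lower}
For each $r\ge1$ and $\epsilon>0$, and all sufficiently large $n$,
\[
\text{\rm(a)}\quad\mathcal E_n(\mathcal P_r)\ge n^{-1/2}\exp\bigl(-C_r\sqrt{\log n}\bigr),
\qquad\quad
\text{\rm(b)}\quad\mathcal E_n(\mathcal P_{\rm av})\ge n^{-1/2-\epsilon}.
\]
\end{theorem}

Theorem \ref{thm:lfsr} applies to $\mathcal P_r$ with uniform constants, by Section \ref{sec:holder}. Hence
\[
\mathcal E_n(\mathcal P_r)=n^{-1/2}\exp\bigl(-\Theta(\sqrt{\log n})\bigr)
\]
for the sample sizes in that theorem.

Rapid mixing cannot take the place of contraction. With random inputs, the update $\phi(x,u)=2x+u\bmod1$ produces independent uniform states. For any fixed inputs, however, the terms $\cos(2\pi x_i)$ are orthogonal functions of $x_0\in[0,1)$. The squared error, averaged over $x_0$, is therefore exactly $1/(2n)$.

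\section{Conditions for specific samplers}\label{sec:ex}

\subsection{A test for tameness}

\begin{lemma}\label{lem:tame}
Sums, products and compositions of tame functions are tame. Suppose that $g_1,\ldots,g_k$ are smooth with polynomial growth, and that every first partial derivative of each $g_i$ is a polynomial in $g_1,\ldots,g_k$. Then each $g_i$ is tame.
\end{lemma}

\begin{proof}
Let $h$ have $k$ components. A derivative of $g\circ h$ of order $j\ge1$ is a sum of at most $(k+j)^j$ terms. Each is a derivative of $g$ of order at most $j$, evaluated at $h(z)$, times at most $j$ derivatives of $h$ whose orders sum to $j$. This proves the claim for compositions. Sums and products follow because polynomials are tame.

For the second claim, induction shows that a derivative of $g_i$ of order $j\ge1$ is a polynomial in $g_1,\ldots,g_k$ of degree at most $Cj$, whose absolute coefficients sum to at most $(Cj)^j$.
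\end{proof}

In particular, $\Phi$, sine, cosine and the logistic function are tame. We will use the standard facts that $\tau=\Phi'/\Phi$ is positive and strictly decreasing, with $\tau(x)\le1+|x|$ and $\tau'(x)=-\tau(x)(x+\tau(x))$.

\subsection{The probit model}

Consider the Albert--Chib sampler \cite{ac} with a flat prior on $\beta$, implemented by inversion as in \cite[Section 6.2]{cdo}. For each observation with response $0$, change the signs of its row of the design matrix $X$ and of its latent variable. Put $Y(a,b)=\Phi^{-1}(\Phi(a)\Phi(b))$. The update then reads
\[
Z_i=(X\beta)_i-Y\bigl((X\beta)_i,\pm\xi_i\bigr),\qquad
\beta'=(X^\tran X)^{-1}X^\tran Z+(X^\tran X)^{-1/2}\tilde\xi.
\]
The sign is fixed by the response, and $\tilde\xi$ holds the remaining coordinates of $\xi$.

\begin{lemma}
If the posterior is proper, this update is tame and stable, and the $Z_i$ are tame.
\end{lemma}

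\begin{proof}
We have $Y<\min(a,b)$. So the partial derivatives $r_1=\partial_aY=\tau(a)/\tau(Y)$ and $r_2=\partial_bY=\tau(b)/\tau(Y)$ lie in $(0,1)$. Also
\[
\partial_ar_1=-r_1(a+\tau(a))+r_1^2(Y+\tau(Y)),\qquad \partial_br_1=r_1r_2(Y+\tau(Y)),
\]
and symmetrically for $r_2$. Lemma \ref{lem:tame} applies to $a,b,Y,\tau(a),\tau(b),\tau(Y),r_1,r_2$, and gives tameness.

Let $\|\cdot\|$ be the Euclidean norm and $\Pi$ the orthogonal projection onto the range of $X$. Then $XJv=\Pi\Gamma Xv$, where $\Gamma$ is diagonal with entries $1-r_1\in(0,1)$. This calculation, which follows \cite{cdo}, gives (S1) for the norm $\|Xv\|$.

The bounds on $r_1$ and $r_2$ give $Y(a,b)\ge Y(0,0)-a_--b_-$, where $a_\pm=\max(\pm a,0)$. Thus $0<a-Y(a,b)\le a_++|b|+C$, and
\[
\|X\beta'\|\le\|(X\beta)_+\|+C(1+|\xi|).
\]
No $\beta\ne0$ has $X\beta\ge0$ componentwise. Otherwise the likelihood would be nondecreasing in that direction, and the posterior would be improper. By compactness, $\|(X\beta)_+\|\le\rho\|X\beta\|$ for some $\rho<1$. So (S2) holds with $V(\beta)=\|X\beta\|$.
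\end{proof}

\subsection{The pump model}

In this model \cite{gs}, counts are Poisson with means $\mu_jt_j$, where $t_j>0$ is known. The $\mu_j$ are gamma with known shape and rate $\beta$, and $\beta$ has a gamma prior with rate $b_0>0$. One Gibbs sweep by inversion is
\[
\mu_j=\frac{G_j}{\beta+t_j},\qquad S=b_0+\sum_{j\ge1}\mu_j,\qquad \beta'=\frac{G_0}{S}.
\]
Each $G_j$ is the $\Phi(\xi_j)$ quantile of a unit rate gamma distribution whose shape is fixed by the data and prior. Take $x=\log\beta$ as the state.

\begin{lemma}
This update is tame and stable, and $\beta'$ and the $\mu_j$ are tame functions of $(x,\xi)$.
\end{lemma}

\begin{proof}
Let $G(\xi)$ be such a quantile with shape $a$. Put $y=\log G$ and $w=dy/d\xi=\Phi'(\xi)/p(y)$, where $p(y)=\exp(ay-e^y)/\Gamma(a)$. The density $p$ is log-concave, so its hazard and reverse hazard are monotone. Comparison with the median gives $p(y(\xi))\ge c\,\Phi(-|\xi|)$. Hence $0<w\le C(1+|\xi|)$ and $|y|\le C(1+\xi^2)$. Markov's inequality gives $\Phi(-\xi)\le2^ae^{-G/2}$, so $G\le C(1+\xi^2)$. Finally,
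\[
y'=w,\qquad G'=Gw,\qquad w'=-\xi w-(a-G)w^2.
\]
The bounded functions $r_j=1/(e^x+t_j)$ satisfy $r_j'=-r_j(1-t_jr_j)$. Apply Lemma \ref{lem:tame} to all these functions, together with the $\xi_j$, $1/S$ and $\log S$. It shows that $\mu_j$, $\beta'$ and $\psi=\log G_0-\log S$ are tame.

Since $\partial_x\psi=\sum_j\mu_j(1-t_jr_j)/S\in(0,1)$, (S1) holds. Since $b_0\le S\le b_0+\sum_jG_j/t_j$, we have $|\psi|\le C(1+|\xi|^2)$. So (S2) holds with $V(x)=|x|^{1/2}$.
\end{proof}

Theorem \ref{thm:main} therefore applies to every posterior moment in both models.

\subsection{Gaussian and Langevin updates}

A systematic scan Gibbs sampler for a nondegenerate normal distribution has an affine update, whose Jacobian has spectral radius below one. It is a uniform contraction in a suitable norm, so Theorem \ref{thm:main} applies.

The Langevin update $\psi(x,\xi)=x-h\nabla U(x)+\sqrt{2h}\,\xi$ is covered too if $\nabla U$ is tame, the eigenvalues of $\nabla^2U$ lie in $[c,C]$, and $h<2/C$. Logistic regression with a normal prior is an example. In this case $\pi$ is the stationary law of the discretized chain.

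\subsection{H\"older regularity}\label{sec:holder}

Under Definition \ref{def:avg}, $(\E\ell^p-1)/p$ decreases to $\E\log\ell$ as $p\downarrow0$. So we can fix $p\le1$ and $\rho\in(0,1)$ with $\E\ell^p\le\rho$. With independent inputs, the triangle inequality gives $\E\varrho(x_t,x_0)^p\le\rho\,\E\varrho(x_{t-1},x_0)^p+C$. For bounded Lipschitz $f$ we thus have
\begin{equation}\label{eq:mom}
\sup_t\E\varrho(x_t,x_0)^p<\infty,\qquad |f(x)-f(x')|^2\le C\varrho(x,x')^p.
\end{equation}

Suppose that one step satisfies
\[
\E\varrho(\phi(x,u),\phi(x,u'))^p\le C2^{-ck}(1+\varrho(x,x_0)^p),
\]
with $u'$ as in Definition \ref{def:reg}. Then the two paths in that definition obey $\E\varrho(x_t,x_t')^p\le\rho\,\E\varrho(x_{t-1},x'_{t-1})^p+C2^{-ck}$. So the problem is H\"older regular.

Rejection steps are also allowed. Consider a Metropolis--Hastings update whose proposal and acceptance probability are Lipschitz in $(x,u)$ for the Euclidean metric, with $f$ bounded and Lipschitz for that metric. The two paths stay within $C^t2^{-k}$ of each other until they first make different decisions. A first disagreement requires the acceptance variable to fall within $C^t2^{-k}$ of its threshold. A union bound over the $t$ steps gives H\"older regularity.

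\section{Construction of the driving sequence}\label{sec:con}

\subsection{Blocks and programs}

The sequence is built in stages $m=100,101,\ldots$. At stage $m$, let $\lambda=\log m$, let $g=g_m$ be the largest factorial not exceeding $\lambda$, and put
\[
L=g\lceil m\lambda/g\rceil,\qquad \Lambda=2^{\lceil\lambda^2\rceil},\qquad \delta=2^{-\lceil\lambda^5\rceil}.
\]
We have $m\lambda\le L\le2m\lambda$ and $2L+1\le\Lambda$. Every fixed power of $m$ is $o(\Lambda)$, and every fixed power of $\Lambda$ is $o(1/\delta)$.

A \emph{block} is a string $B=(b_1,\ldots,b_L)$ of normal scores. Any fixed $d$ divides $g$ for large $m$, and a block then drives $H=L/d$ steps. The \emph{good} blocks form the set
\[
\G=\Bigl\{B:\sum_{j=1}^L|\lfloor b_j\rfloor|\le2L\Bigr\}.
\]
A good block has $\sum_j|b_j|\le3L$. For independent standard normal entries, $\E|\lfloor b_j\rfloor|<2$, so Chernoff's bound gives $\Pr(B\notin\G)\le e^{-cL}$.

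\begin{definition}[Program]
A \emph{program} with step $d$ is a matrix valued function of $B=(\xi_1,\ldots,\xi_H)$ of the form $\mathsf M_H(\xi_H)\cdots\mathsf M_1(\xi_1)$. The factors are square matrices, whose size is called the \emph{width}. Their entries are polynomials of degree at most $m^2$ on each cell of mesh $\delta$ in $\R^d$.
\end{definition}

The next lemma is the central step. It says that one program, of width $e^{o(m)}$, represents all the chains of interest with an error smaller than any power of $2^{-m}$. Its proof is in the Appendix.

\begin{lemma}\label{lem:compress}
Fix $s$ and $d$. For each $m$ with $d\mid L$ there is an explicit program $\mathsf P_{m,s,d}$, with step $d$ and width $\exp(O(m/\lambda^2))$, that has the following property.

Let $\psi:\R^{s+d}\to\R^s$ be tame and let $\kappa\ge1$. For all large $m$ and each $T\le2H$, there is a function $F(B,B')$ such that
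\[
|x_T-F(B,B')|\le2^{-m\lambda/4}
\]
whenever the path from $x_0=0$ driven by the two blocks $B,B'$ satisfies
\begin{equation}\label{eq:path}
\sum_{t=1}^{2H}|z_t|^{1/\kappa}\le\kappa L,\qquad |J_t\cdots J_{j+1}|\le m^\kappa\quad(0\le j<t\le2H).
\end{equation}
Each coordinate of $F$ is a linear combination of products $G(B)G'(B')$, where $G$ and $G'$ are entries of $\mathsf P_{m,s,d}$.
\end{lemma}

\subsection{Choosing the blocks}

Call $(s,d)$ \emph{active} at stage $m$ if $s\le g$, $d\mid g$, and $\mathsf P_{m,s,d}$ has width at most $\exp(m/\lambda^{3/2})$. The width is given by a counting formula, so this can be tested before building the program. Every fixed pair is active for all large $m$.

\begin{lemma}\label{lem:rule}
In $\exp(O(m/\lambda^{3/2}))$ operations one can find a probability measure $Q$ on $\G$, with $D\le\exp(O(m/\lambda^{3/2}))$ atoms, such that
\[
\int G\,dQ=\E(G(B)\mid B\in\G)
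\]
for every entry $G$ of every active program. Here $B$ is standard normal, and the implied constants are absolute.
\end{lemma}

\begin{proof}
Group the factors of each active program so that each group reads $g$ scalars. Take the direct sum of these programs and the constant $1$.

Next take the Kronecker product of each factor with a counter. For scalars $b_1,\ldots,b_g$, the counter is the matrix with entries $1\{i=j+\sum_l|\lfloor b_l\rfloor|\}$, for $0\le i,j\le2L$. We obtain a product $\mathsf N_{L/g}\cdots\mathsf N_1$ of matrices of size
\[
D_1\le(2L+1)\bigl(1+g^2\exp(m/\lambda^{3/2})\bigr).
\]
This product vanishes off $\G$. Both $1_\G$ and every $1_\G G$ are sums of its entries.

The entries of $\mathsf N_j$ vanish outside $[-\Lambda,\Lambda)^g$. On cells of mesh $\delta$ they are polynomials of degree at most $m^2$ in each variable. On each one-dimensional cell in $[-\Lambda,\Lambda)$, take the $m^2$-point Gauss rule for the normal density restricted to that cell. The resulting product rule $\mu$ on $\R^g$ is positive, has $\exp(O(\lambda^6))$ nodes, and integrates every $\mathsf N_j$ exactly.

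Let $Q_0$ be the unit mass on the empty string. Obtain $Q_j$ from $Q_{j-1}\otimes\mu$ by reducing to at most $D_1^2$ atoms while preserving the integral of $\mathsf N_j\cdots\mathsf N_1$. This is Carath\'eodory's reduction. While there are more atoms than that, find a linear relation among their matrices, and move the weights along it until one becomes zero. By induction,
\[
\int\mathsf N_j\cdots\mathsf N_1\,dQ_j=(\E\mathsf N_j)\cdots(\E\mathsf N_1)=\E(\mathsf N_j\cdots\mathsf N_1).
\]
Discard the atoms of $Q_{L/g}$ outside $\G$ and normalize. The work, including the polynomial algebra that defines the programs, is polynomial in $D_1$ and $\exp(\lambda^6)$.
\end{proof}

\subsection{Ordering the blocks}

Let $Q$ have atoms $B_1,\ldots,B_D$ and weights $w_1,\ldots,w_D$. Define $I_k$ recursively as the least index $j$ that maximizes $kw_j-\#\{i<k:I_i=j\}$. Write down $B_1$, and from then on follow the $k$th occurrence of any block by $B_{I_k}$.

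\begin{lemma}\label{lem:rotor}
Among the first $N+1$ blocks, let $N_{ij}$ count the times that $B_i$ is followed by $B_j$. Then $\sum_{i,j}|N_{ij}-Nw_iw_j|\le3D^3$.
\end{lemma}

\begin{proof}
The numbers compared in choosing $I_k$ sum to one, so their maximum is positive. By induction, every deficit $kw_j-\#\{i\le k:I_i=j\}$ exceeds $-1$. The deficits sum to zero, so each is at most $D$ in absolute value.

With $N_i=\sum_jN_{ij}$, this gives $|N_{ij}-N_iw_j|\le D$. Arrivals at a block and departures from it differ in number by at most one, so $|\sum_iN_{ij}-N_j|\le1$. Therefore $|N_j-Nw_j|\le D^2+1$, and the sum is at most $D^3+D(D^2+1)$.
\end{proof}

Put $n_m=g_m2^m$, and set $v_i=1/2$ for $i\le n_{100}$. At stage $m$, concatenate the blocks in the order above, keep the first $n_{m+1}-n_m$ scalars, and apply $\Phi$. These are the $v_i$ for $n_m<i\le n_{m+1}$.

This defines the sequence of Theorem \ref{thm:main}. Each $I_k$ costs $O(D)$ operations and $D=2^{o(m)}$. With Lemma \ref{lem:rule}, the first $n$ terms therefore cost $n^{1+o(1)}$ operations.

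\section{Discussion}\label{sec:disc}

For smooth contracting samplers, changing only the input stream can give the QMC rate, and one stream serves them all. Slow contraction affects how soon the bound takes effect, but not its exponent.

The construction is asymptotic. Its programs are far too wide for current sample sizes, and we do not propose it as a practical generator. We have not shown that the generators of \cite{trib,cmno,harase} attain the same rate. The shift register in Theorem \ref{thm:lfsr} is easy to run, but its guarantee is weaker.

Theorem \ref{thm:lower} concerns worst cases, and the hard problem may change with $n$. Narrower classes of finite smoothness, such as updates that are strongly monotone in their inputs, might permit a polynomial gain. Our upper bounds also leave open the rate for random walk Metropolis, which in general neither contracts nor couples.

\appendix
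\section*{Appendix: Proofs}

\begin{proof}[Proof of Lemma \ref{lem:compress}]
We first follow the path to accuracy about $\delta$, using only $o(m)$ bits of information about $\psi$. We then expand around this coarse path.

All estimates are for large $m$ and for inputs satisfying \eqref{eq:path}. By \eqref{eq:path} and tameness, there is a fixed power $M$ of $m$ that bounds $2H$, every $|z_t|$ and every $|J_t\cdots J_{j+1}|$, and for which
\begin{equation}\label{eq:der}
|\partial^\alpha\psi(z)|\le M^{|\alpha|+1}\qquad\text{if }|\alpha|\le m+1\text{ and }|z-z_t|\le2.
\end{equation}

\medskip\noindent\emph{Step 1: tables.}
Put $R=2^{\lceil\lambda^{1/3}\rceil}$, $\eta=2^{-\lceil\lambda^{2/3}\rceil}$ and $k=\lceil\lambda^5\rceil$, so that $\delta=2^{-k}$. Call $[-R,R)^{s+d}$ the \emph{core}.

A \emph{table} is a map from the core to $\R^{s+s^2}$ of the following kind. On each cell of mesh $\eta$, with corner $\gamma$, it is a polynomial in $z-\gamma$ of degree at most $k$. Its coefficients lie in $\delta^2\Z$ and are bounded by $\exp(\lambda^6)$. The logarithm of the number of tables is
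\[
O\bigl((2R/\eta)^{s+d}(k+1)^{s+d}\lambda^6\bigr)=m^{o(1)}.
\]

The map $\Psi=(\psi,J)$ is tame. Its Taylor coefficients of degree at most $k$ at these corners are at most $\exp(O(\lambda^{16/3}))$. The Taylor remainder on each cell is at most
\[
\bigl((s+d)\eta(3+k+R)^{C}\bigr)^{k+1}\le\delta/4.
\]
Rounding the coefficients costs at most $(k+1)^{s+d}\delta^2\le\delta/4$. So some table is within $\delta/2$ of $\Psi$ on the core. Fix one and call it the table of $\psi$.

For $\omega\in(\delta\Z)^{s+d}$, define $\widetilde\Psi(\omega)$ as follows. Take the value of this table if $\omega$ is in the core, and $\Psi(\omega)$ otherwise. Round each entry to the nearest point of $\delta\Z$, with ties rounded down. Then $\widetilde\Psi(\omega)$ is within $\delta$ of $\Psi(\omega)$ in every entry.

\medskip\noindent\emph{Step 2: the coarse path.}
We need a shadowing estimate. Let $\varepsilon\le\delta^{1/2}$ and $x_0'=0$. Suppose that $|x'_t-\psi(x'_{t-1},\xi_t)|\le\varepsilon$ for each $t\le T$ with $|x'_{t-1}-x_{t-1}|\le1$. Then
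\begin{equation}\label{eq:shadow}
|x'_t-x_t|\le2M^2\varepsilon\qquad(t\le T).
\end{equation}
Indeed, if this holds before time $t$, then $x'_j-x_j=J_j(x'_{j-1}-x_{j-1})+r_j$ for $j\le t$, where
\[
|r_j|\le\varepsilon+s^2M^3(2M^2\varepsilon)^2\le2\varepsilon.
\]
Summing the terms $J_t\cdots J_{j+1}r_j$ proves it at time $t$.

Define the \emph{coarse path} by $y_0=0$ and
\[
\omega_t=(y_{t-1},\delta\lfloor\xi_t/\delta\rfloor),\qquad (y_t,A_t)=\widetilde\Psi(\omega_t).
\]
Applying \eqref{eq:shadow} with $\varepsilon=(1+dM^2)\delta$, and then \eqref{eq:der}, gives $|y_t-x_t|\le\Lambda\delta$ and $|A_t-J_t|\le\Lambda\delta$. The identity
\[
A_t\cdots A_{j+1}=J_t\cdots J_{j+1}+\sum_{i=j+1}^tJ_t\cdots J_{i+1}(A_i-J_i)A_{i-1}\cdots A_{j+1}
\]
and induction on $t$ yield
\begin{equation}\label{eq:prod}
|A_t\cdots A_{j+1}|\le M+2M^3\Lambda\delta\le2M.
\end{equation}
All entries of $\omega_t$, $y_t$ and $A_t$ are below $\Lambda$ in absolute value.

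If $\omega_t$ is outside the core, then $|z_t|\ge R-1$. By \eqref{eq:path}, this happens at most $\kappa L(R-1)^{-1/\kappa}\le m/\lambda^7$ times, because $R$ grows faster than every power of $\lambda$.

\medskip\noindent\emph{Step 3: scripts.}
A \emph{script} of length $T$ consists of a table, a set $E\subset\{1,\ldots,T\}$ of size at most $m/\lambda^7$, and a \emph{record} $(\omega,y,A)$ for each $t\in E$. The entries of a record lie in $\delta\Z\cap(-\Lambda,\Lambda)$, and its $\omega$ is outside the core. Scripts are defined without reference to $\psi$. There are $\exp(O(\lambda^5))$ choices for each time and record, so the number of scripts is
\[
\exp\bigl(m^{o(1)}+O(\lambda^5\cdot m/\lambda^7)\bigr)=\exp(O(m/\lambda^2)).
\]

A script can be run on any input, starting from $y_0=0$. At time $t$, form $\omega_t$ as above.
\begin{itemize}
\item If $t\notin E$ and $\omega_t$ is in the core, let $(y_t,A_t)$ be the rounded table value at $\omega_t$.
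\item If $t\in E$ and $\omega_t$ equals the recorded $\omega$, take $(y_t,A_t)$ from the record.
\end{itemize}
In every other case, or if $|y_t|\ge\Lambda$, the script \emph{fails}.

Say that a script \emph{agrees with} $\psi$ if it uses the table of $\psi$ and each record has $(y,A)=\widetilde\Psi(\omega)$. An agreeing script that does not fail reproduces the coarse path, which then determines $E$ and all the records. By Step 2, the coarse path does define such a script. Hence, for each input satisfying \eqref{eq:path}, exactly one agreeing script survives to time $T$.

\medskip\noindent\emph{Step 4: a formal expansion.}
Introduce a scalar indeterminate $a_0$. For each corner $\gamma$ of mesh $1/\Lambda$ in $[-\Lambda,\Lambda)^{s+d}$ and each $|\alpha|\le m$, introduce a vector $a_{\gamma,\alpha}$ of $s$ indeterminates. Write $a$ for the whole collection. It has $K=\exp(O(\lambda^2))$ scalar members.

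Run any script. While it survives, let $\gamma_t$ be the corner of the cell of mesh $1/\Lambda$ containing $\omega_t$. That cell also contains $(y_{t-1},\xi_t)$. Define
\begin{align*}
p_t(e;a)&=\sum_{|\alpha|\le m}a_{\gamma_t,\alpha}\bigl((y_{t-1}+e,\xi_t)-\gamma_t\bigr)^\alpha-a_0(y_t+A_te),\\
e_t(a)&=A_te_{t-1}(a)+p_t(e_{t-1}(a);a),\qquad e_0=0.
\end{align*}
Since $p_t$ is linear in $a$, each $e_t$ is a vector of polynomials in $a$ with no constant term.

Let $q=\lceil m/\lambda^4\rceil$. Form a vector $\mathsf w_t$ with entries
\[
\mathsf w_t(y,\beta,\nu)=1\{\text{the script survives step }t\text{ and }y_t=y\}\cdot[a^\nu]\,e_t(a)^\beta,
\]
where $[a^\nu]$ extracts a coefficient. Here $y\in(\delta\Z)^s$ has $|y|<\Lambda$, and $\beta$ and $\nu$ are multi-indices of order at most $q$. The number of entries is at most
\[
(2\Lambda/\delta)^s(q+1)^s(K+1)^q=\exp(O(m/\lambda^2)).
\]

Expand $(A_te+p_t(e;a))^\beta$ in monomials $e^{\beta'}a^{\nu'}$. Given the script, $t$ and $\omega_t$, the coefficients are known polynomials in $\xi_t$, of degree at most $mq\le m^2$. After we substitute $e=e_{t-1}(a)$, terms with $|\beta'|>q$ contribute nothing in degrees up to $q$, because $e_{t-1}$ has no constant term. Survival at step $t$ and the value of $y_t$ are also determined by the script, $t$ and $\omega_t$. Therefore
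\[
\mathsf w_t=\mathsf M_t(\xi_t)\mathsf w_{t-1},
\]
where $\mathsf M_t$ depends only on the script and has entries of the kind allowed in a program. The vector $\mathsf w_0$ is constant.

Let $\mathsf M_t$ be the identity for $T<t\le2H$. Define $\mathsf P_{m,s,d}$ as the direct sum, over all $T$ and all scripts, of the two programs $\mathsf M_H\cdots\mathsf M_1$ and $\mathsf M_{2H}\cdots\mathsf M_{H+1}$. Its width is $\exp(O(m/\lambda^2))$. Every entry of every $\mathsf w_T$ is a linear combination of products $G(B)G'(B')$ of its entries.

\medskip\noindent\emph{Step 5: accuracy.}
Define $a^*$ by $a_0^*=1$ and $a^*_{\gamma,\alpha}=\partial^\alpha\psi(\gamma)/\alpha!$. Let $e_T^{\le q}$ be the part of $e_T$ of degree at most $q$ in $a$, and put
\[
F=\sum_{\text{scripts agreeing with }\psi}1\{\text{the script survives step }T\}\,\bigl(y_T+e_T^{\le q}(a^*)\bigr).
\]
Its coordinates are linear combinations of entries of the vectors $\mathsf w_T$, so $F$ has the required form. For an input satisfying \eqref{eq:path}, only one term is present, and its script follows the coarse path.

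Let $P_t$ be the Taylor polynomial of $\psi$ at $\gamma_t$ of degree $m$. Then
\[
p_t(e;a^*)=P_t(y_{t-1}+e,\xi_t)-y_t-A_te.
\]
By \eqref{eq:der}, at real points within $2/\Lambda$ of $\gamma_t$, the difference $P_t-\psi$ and its first partial derivatives are bounded by
\begin{equation}\label{eq:taylor}
M^{m+2}\bigl(2(s+d)/\Lambda\bigr)^m\le\Lambda^{-m/2}\le\delta.
\end{equation}
At complex points within that distance, the second partial derivatives of $P_t$ are bounded by $M^3\exp(2(s+d)M/\Lambda)\le2M^3$.

Since $(y_t,A_t)$ is within $\delta$ of $\Psi(\omega_t)$, the value and first derivatives of $p_t(\cdot\,;a^*)$ at $e=0$ are $O(M^3\delta)$. It follows that
\[
|p_t(e;a^*)|\le\Lambda\delta\qquad\text{for complex }e\text{ with }|e|\le\delta^{1/2}.
\]
For complex $\sigma$, linearity in $a$ gives
\[
e_t(\sigma a^*)=\sigma\sum_{j=1}^tA_t\cdots A_{j+1}\,p_j(e_{j-1}(\sigma a^*);a^*).
\]
If $|\sigma|\le\delta^{-1/3}$, then \eqref{eq:prod} and induction show that
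\[
|e_t(\sigma a^*)|\le2M^2\Lambda\delta^{2/3}\le\delta^{1/2}.
\]
By Cauchy's estimate in $\sigma$, the part of $e_T$ of degree $j$, evaluated at $a^*$, is at most $\delta^{1/2+j/3}$. Hence
\[
|e_T(a^*)-e_T^{\le q}(a^*)|\le\delta^{q/3}\le2^{-m\lambda/3}.
\]

Finally, the real points $x'_t=y_t+e_t(a^*)$ satisfy $x'_t=P_t(x'_{t-1},\xi_t)$, and $(x'_{t-1},\xi_t)$ is within $2/\Lambda$ of $\gamma_t$. By \eqref{eq:taylor} and \eqref{eq:shadow}, $|x'_T-x_T|\le2M^2\Lambda^{-m/2}$. The two errors sum to at most $2^{-m\lambda/4}$.
\end{proof}

The next lemma shows that stable chains behave well on good blocks.

\begin{lemma}\label{lem:paths}
Let $\psi$ be tame and stable, and fix $A>0$. For large $m$, every path driven by two good blocks from a start with $|x_0|\le m^A$ has the following properties.
\begin{enumerate}
\item[(a)] $|z_t|\le m^C$ and $|J_t\cdots J_{j+1}|\le m^C$ for $0\le j<t\le2H$.
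\item[(b)] If $x_0=0$, then $\sum_{t\le2H}|z_t|^{1/C}\le CL$.
\item[(c)] For $H-1\le t\le2H$, the state $x_t$ is within $e^{-cL}$ of the state reached from $0$ with the same inputs.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S2),
\begin{equation}\label{eq:drift}
V(x_t)\le\rho^tV(x_0)+U_t,\qquad U_t=C\sum_{j=1}^t\rho^{t-j}(1+|\xi_j|).
\end{equation}
On good blocks, $\sum_{t\le2H}(U_t+|\xi_t|)\le C_1H$ for a constant $C_1$. This gives (b), and bounds all states and inputs by a power of $m$. By (S1), $J_t\cdots J_{j+1}$ has norm at most one from $\|\cdot\|_{x_j}$ to $\|\cdot\|_{x_t}$. Comparing these norms with $|\cdot|$ completes (a).

For $t-1\ge H/4$ we have $\rho^{t-1}V(x_0)\le1$. At most $H/4$ indices have $U_{t-1}+|\xi_t|>4C_1$. So at least $H/4$ of the points $z_1,\ldots,z_{H-1}$ lie in a compact set that does not depend on $m$. On that set, the contraction factor in (S1) is at most some $\rho_1<1$. Thus $|J_t\cdots J_1|\le m^C\rho_1^{H/4}$ for $t\ge H-1$. This holds for every start on the segment from $0$ to $x_0$, and integrating along that segment gives (c).
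\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:weights}]
Apply \eqref{eq:drift} to a stationary chain with independent normal inputs. Since $\sup_t\E e^{U_t}<\infty$, letting $t\to\infty$ gives $\pi(V>v)\le Ce^{-v}$. Hence $f$ has a finite stationary variance, and we may assume that $\theta(f)=0$. Also $\pi(|x|>m^A)=O(e^{-m^2})$ for a suitable $A$.

Let $f_t(B,B')$ be the value of $f(z_t)$ on the path from $0$ driven by $B,B'$. By Lemma \ref{lem:paths}(a), $|f_t|\le m^C$ on $\G^2$. We claim that, for large $m$,
\begin{equation}\label{eq:key}
\Bigl|\int f_t\,d(Q\otimes Q)\Bigr|\le e^{-cm\lambda}\qquad(H\le t\le2H).
\end{equation}

Adjoin a coordinate to the state, and update by the tame map
\[
\bar\psi((x,x'),\xi)=(\psi(x,\xi),f(x,\xi)).
\]
The new coordinate at time $t$ is $f_t$, and $|f_t|\le(2+|z_t|)^C$. The nonzero blocks in a product of Jacobians of $\bar\psi$ are $J_t\cdots J_{j+1}$ and $\partial_xf(z_t)J_{t-1}\cdots J_{j+1}$. So by Lemma \ref{lem:paths}, the enlarged path satisfies \eqref{eq:path} on $\G^2$, with a fixed $\kappa$.

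The pair $(s+1,d)$ is active for large $m$. By Lemma \ref{lem:rule}, the approximant from Lemma \ref{lem:compress} has the same mean under $Q\otimes Q$ as under the normal law conditioned on $\G^2$. Therefore
\[
\Bigl|\int f_t\,d(Q\otimes Q)-\E(f_t\mid\G^2)\Bigr|\le2\cdot2^{-m\lambda/4}.
\]

Let $f_t^*$ be the value of $f(z_t)$ with the same normal inputs and an independent start $X_0\sim\pi$. It has mean zero and a fixed finite variance. The event that both blocks are good and $|X_0|\le m^A$ has probability $1-O(e^{-cL})$. On this event, Lemma \ref{lem:paths}(c) and the polynomial growth of $\nabla f$ give $|f_t-f_t^*|\le e^{-cL}$. The Cauchy--Schwarz inequality bounds the contribution of $f_t^*$ on the complement, and $|f_t|\le m^C$ on $\G^2$. Hence $\E(f_t\mid\G^2)=O(e^{-cL})$, which proves \eqref{eq:key}.

\medskip
Now run the chain on the sequence of Section \ref{sec:con}. All normal scores up to the end of stage $m$ are bounded by $6m\lambda$. By \eqref{eq:drift}, and after increasing $A$, all states up to that time satisfy $|x_i|\le m^A$ for large $m$. Consequently $|f(z_i)|\le m^C$. For large $m$, $d$ divides both $n_m$ and $L$, so the blocks of stage $m$ line up with the steps of the chain.

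Consider the sum of $f(z_i)$ over any initial portion of stage $m$. The first block and any final incomplete block contribute at most $m^C$. Let $N\le n_{m+1}$ be the number of remaining blocks, and put $S=\sum_{t=H+1}^{2H}f_t$. By Lemma \ref{lem:paths}(c), a block $B_j$ preceded by $B_i$ contributes $S(B_i,B_j)+O(e^{-cL})$. By Lemma \ref{lem:rotor} and \eqref{eq:key}, the whole sum is at most
\[
m^C+3D^3\max_{i,j}|S(B_i,B_j)|+N\Bigl|\int S\,d(Q\otimes Q)\Bigr|+CNe^{-cL}\le m^{C}D^3
\]
in absolute value. The last step uses $N=e^{O(m)}$ and $\lambda\to\infty$.

The first $n$ steps involve only stages with $2^m\le nd$. Finitely many initial stages contribute a constant. Summing over the others gives
\[
n|\hat\theta_n(f)|\le\exp\Bigl(O\bigl(\log n/(\log\log n)^{3/2}\bigr)\Bigr)\le n^{1/\log\log n}
\]
for large $n$.

To see that the sequence is CUD, take $\psi=0$, and let $f$ be the sine or cosine of $2\pi k^\tran\Phi(\xi)$, with $k\in\Z^d$. Weyl's criterion shows that the nonoverlapping $d$-tuples are uniformly distributed for every $d$. The operation count was given in Section \ref{sec:con}.

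For the corollary, take the largest $m$ with $e^{m/\lambda}\le n$. Use the weights of $Q$ and the strings $\Phi(B_j)$, whose total length is $DL\le e^{m/\lambda}$ for large $m$. The function $f_H$ depends only on the first block, so \eqref{eq:key} bounds the error by $e^{-cm\lambda}$. Since $m\lambda/\log n\to\infty$, this is $O(n^{-A})$ for every $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lfsr}]
Fix $p$ and $\rho$ as in Section \ref{sec:holder}. For independent inputs and $t\le t'$, \eqref{eq:mom} gives
\begin{equation}\label{eq:forget}
\|F_{t'}(u_1,\ldots,u_{t'})-F_t(u_{t'-t+1},\ldots,u_{t'})\|_2^2\le C\rho^t.
\end{equation}
Paths from $x_0$ and from a stationary start approach each other in probability. So $\E F_{t'}\to\theta(f)$, and $|\E F_W-\theta(f)|\le C\rho^{W/2}$.

\medskip\noindent\emph{Reduction to windows.}
Because of the mask, any $W$ consecutive inputs of the driving sequence are independent and uniform. For $i\ge W$, put
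\[
Y_i=F_W(u_{i-W+1},\ldots,u_i),\qquad \Pi_i=\prod_{j=i-W+1}^i\ell(u_j).
\]
Let $R_i$ be the distance from $x_0$ to its image under these $W$ updates. For $i<W$, put $R_i=\varrho(x_i,x_0)$. Then $\E\Pi_i^p\le\rho^W$ and $\E R_i^p\le C$.

Set $\varepsilon=\rho^{W/(4p)}$. Outside an event of probability $Cn\rho^{W/4}$, all $\Pi_i\le\varepsilon^2$ and all $R_i\le1/\varepsilon$ for $i\le n$. In that case,
\[
\varrho(x_i,x_0)\le\varepsilon^2\varrho(x_{i-W},x_0)+1/\varepsilon\le2/\varepsilon
\]
by induction, and so $|f(x_i)-Y_i|\le C\varepsilon$.

Put $N=2^m-1$. Since $W\ge m^2$ and $f$ is bounded, $\hat\theta_n(f)$ differs in $L^2$ by $O(W/n)$ from
\[
\frac1W\sum_{r=W}^{2W-1}\bar Y_r,\qquad\text{where}\quad \bar Y_r=\frac1N\sum_{j=0}^{N-1}Y_{r+jW}.
\]
It is enough to bound $\|\bar Y_r-\E F_W\|_2$ for each $r$.

\medskip\noindent\emph{One family of windows.}
A window reads $hW$ register bits. Let $G$ be the conditional mean of $F_W$ given these bits. Let $\sigma$ be the $L^2$ distance from $F_W$ to its conditional mean given only the last $m$ of them. The windows in $\bar Y_r$ are disjoint, so their fresh digits are independent. Replacing $F_W$ by $G$ therefore changes $\bar Y_r$ by at most $\sigma/\sqrt N$ in $L^2$.

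The bits in the $j$th window are $(\Tr(\beta_j\alpha^l))_{0\le l<hW}+\Delta'$. Here $\Delta'$ is uniform, independent of $\alpha$, and the same for every $j$. Also $\beta_j=\beta_0\alpha^{jhW}$ with $\beta_0\ne0$. Since $hW$ is a power of two and $N$ is odd, $\beta_j$ runs through all nonzero field elements.

Write $G(b)=\sum_\nu\hat G(\nu)(-1)^{\nu\cdot b}$ with $\nu\in\F_2^{hW}$, and put $\nu(\alpha)=\sum_l\nu_l\alpha^l$. The average of $(-1)^{\Tr(\beta\nu(\alpha))}$ over $\beta\ne0$ is $1$ if $\nu(\alpha)=0$, and $-1/N$ otherwise. By orthogonality in $\Delta'$, the average of $G$ over the windows has mean squared error at most
\[
\sum_{\nu\ne0}\hat G(\nu)^2\bigl(\Pr(\nu(\alpha)=0)+N^{-2}\bigr).
\]

If $\nu\ne0$ is supported on the last $m$ positions, then $\nu(\alpha)\ne0$, because $\alpha$ has degree $m$ over $\F_2$. The squares of the coefficients not supported there sum to at most $\sigma^2$. Any nonzero $\nu$ has fewer than $hW$ roots. Since $N$ has at most $m-1$ prime factors, there are at least $N\prod_{j=2}^m(1-1/j)=N/m$ generators. Hence $\Pr(\nu(\alpha)=0)\le hWm/N$, and
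\[
\|\bar Y_r-\E F_W\|_2\le2\sigma\sqrt{hWm/N}+C/N.
\]

For $t\le\sqrt m/2$, the last $m$ bits contain the first $\lfloor h/d\rfloor$ digits of every coordinate of the last $t$ inputs. By \eqref{eq:forget} and H\"older regularity,
\[
\sigma\le C\rho^{t/2}+C^t2^{-c\lfloor h/d\rfloor}.
\]
Taking $t$ to be a sufficiently small multiple of $\sqrt m$ gives $\sigma\le Ce^{-c\sqrt m}$. This factor absorbs all powers of $m$, and $\log n\sim m\log2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We choose the problem at random, independently of the inputs. Let $\omega_1,\ldots,\omega_K$ be independent with density $(1-|\omega|)_+$. This density has a nonnegative characteristic function. So for fixed vectors $a_i\in\R^K$ and weights $w_i\ge0$, expanding the square gives
\begin{equation}\label{eq:pos}
\E\Bigl|\frac1n\sum_{i=1}^nw_ie^{\ii\omega^\tran a_i}\Bigr|^2\ge\frac1{n^2}\sum_{i=1}^nw_i^2\ge\frac1n\Bigl(\frac1n\sum_{i=1}^nw_i\Bigr)^2.
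\end{equation}

We also use van der Corput's inequality for polynomials \cite[Proposition 2.1]{sw}. If $p(u)=\sum_{j\le\nu}p_ju^j$ is real, then
\begin{equation}\label{eq:vdc}
\Bigl|\int_0^1e^{\ii p(u)}\,du\Bigr|\le C_\nu\Bigl(\max_{1\le j\le\nu}|p_j|\Bigr)^{-1/\nu}.
\end{equation}

In both parts, $b$ will be linear in $\omega$. Each $x_i$ is then linear in $\omega$, given the inputs. The stationary characteristic function of $x$ is
\begin{equation}\label{eq:cf}
\hat\pi_b(t)=\prod_{j\ge0}\int_0^1\exp\bigl(\ii t2^{-j}b(u)\bigr)\,du.
\end{equation}

\medskip\noindent\emph{Part} (a).
Let $k=\lceil3\sqrt{\log n}\rceil$, $K=2^k$ and $\zeta=K^{2r+3}$. Let $\chi(u)=c_r(u(1-u))^{r+1}$, with $c_r>0$ chosen so that its derivatives up to order $r$ are bounded by one on $[0,1]$. Put
\[
b(u)=K^{-r}\omega_j\chi(Ku-j+1)\qquad\text{for }(j-1)/K\le u\le j/K.
\]
This $b$ is allowed in $\mathcal P_r$.

The number of $j$ with $|\omega_j|<1/K$ is binomial with mean at most $2$. It exceeds $\sqrt K$ with probability at most $e^{4-\sqrt K}$. When it does not, apply \eqref{eq:vdc} with $\nu=2r+2$ on each of the other subintervals. This gives
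\[
\Bigl|\int_0^1e^{\ii tb(u)}\,du\Bigr|\le CK^{-1/2}\qquad(t\ge K^{2r+2}).
\]
The bound applies to the first $k$ factors of $\hat\pi_b(\zeta)$. So $|\hat\pi_b(\zeta)|\le(C2^{-k/2})^k\le n^{-2}$ for large $n$. Including the exceptional event, $\|\hat\pi_b(\zeta)\|_2\le1/n$.

By \eqref{eq:pos} with $w_i=1$,
\[
\Bigl\|\frac1n\sum_{i=1}^ne^{\ii\zeta x_i}-\hat\pi_b(\zeta)\Bigr\|_2\ge n^{-1/2}-n^{-1}.
\]
So for some $\omega$, one of the allowed integrands $\zeta^{-r}\cos(\zeta x)$ and $\zeta^{-r}\sin(\zeta x)$ has root mean squared error at least $\zeta^{-r}n^{-1/2}/2$. Since $\log\zeta=O(\sqrt{\log n})$, this proves (a).

\medskip\noindent\emph{Part} (b).
We may assume that $\epsilon<1/2$. Let $\zeta=n^{\epsilon/5}$, fix an integer $K\ge30/\epsilon$, and put $b(u)=\sum_{j=1}^K2^{-j}\omega_ju^j$.

In stationarity, $x$ and $y$ are independent and $y\ge1$. A run of $j$ inputs with $u_{i2}\ge3/4$ has probability $4^{-j}$ and makes $y\ge(3/2)^j$. Since $\log4/\log(3/2)<4$, the stationary mean $\theta_0$ of $\Phi(y-\zeta)$ is at least $\zeta^{-4}/2$ for large $n$.

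Put $w_i=\Phi(y_i-\zeta)$, and let $\bar w$ be the average of the $w_i$. These do not depend on $\omega$. If $\|\bar w-\theta_0\|_2\ge\theta_0/2$, the integrand $\Phi(y-\zeta)$ already has the required error. So assume otherwise, in which case $\|\bar w\|_2\ge\zeta^{-4}/4$.

Let $\theta_1$ be the stationary mean of $\Phi(y-\zeta)e^{\ii xy}$. Then
\[
|\theta_1|\le\Phi(-\zeta/2)+\sup_{t\ge\zeta/2}|\hat\pi_b(t)|.
\]
Except with probability $(2\zeta^{-1/2})^K=O(n^{-3})$, some $|\omega_j|$ is at least $\zeta^{-1/2}$. In that case, for $t\ge\zeta/2$, \eqref{eq:vdc} bounds each factor of \eqref{eq:cf} with $2^j\le\zeta^{1/4}$ by $C\zeta^{-1/(4K)}$. There are at least $\frac14\log_2\zeta$ such factors, so their product is below $n^{-2}$ for large $n$. Thus $\|\theta_1\|_2\le1/n$.

By \eqref{eq:pos},
\[
\Bigl\|\frac1n\sum_{i=1}^nw_ie^{\ii x_iy_i}-\theta_1\Bigr\|_2\ge\tfrac14n^{-1/2-4\epsilon/5}-n^{-1}\ge2n^{-1/2-\epsilon}
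\]
for large $n$. Fixing a suitable $\omega$ and taking the real or imaginary part proves (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ac} Albert, J. and Chib, S. (1993). Bayesian analysis of binary and polychotomous response data. \emph{J. Amer. Statist. Assoc.} \textbf{88} 669--679.

\bibitem{af} Alsmeyer, G. and Fuh, C.-D. (2001). Limit theorems for iterated random functions by regenerative methods. \emph{Stochastic Process. Appl.} \textbf{96} 123--142.

\bibitem{chen} Chen, S. (2011). Consistency and convergence rate of Markov chain quasi Monte Carlo with examples. Ph.D. thesis, Stanford Univ.

\bibitem{cdo} Chen, S., Dick, J. and Owen, A. B. (2011). Consistency of Markov chain quasi-Monte Carlo on continuous state spaces. \emph{Ann. Statist.} \textbf{39} 673--701.

\bibitem{cmno} Chen, S., Matsumoto, M., Nishimura, T. and Owen, A. B. (2012). New inputs and methods for Markov chain quasi-Monte Carlo. In \emph{Monte Carlo and Quasi-Monte Carlo Methods 2010} 313--327. Springer.

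\bibitem{chentsov} Chentsov, N. N. (1967). Pseudorandom numbers for modelling Markov chains. \emph{Comput. Math. Math. Phys.} \textbf{7} 218--233.

\bibitem{cj} Cipriano, I. and Jurga, N. (2019). Approximating integrals with respect to stationary probability measures of iterated function systems. arXiv:1907.03872.

\bibitem{cd} Cohen, A. and DeVore, R. (2016). Kolmogorov widths under holomorphic mappings. \emph{IMA J. Numer. Anal.} \textbf{36} 1--12.

\bibitem{dr} Dick, J. and Rudolf, D. (2014). Discrepancy estimates for variance bounding Markov chain quasi-Monte Carlo. \emph{Electron. J. Probab.} \textbf{19} no. 105.

\bibitem{drz} Dick, J., Rudolf, D. and Zhu, H. (2016). Discrepancy bounds for uniformly ergodic Markov chain quasi-Monte Carlo. \emph{Ann. Appl. Probab.} \textbf{26} 3178--3205.

\bibitem{ddpz} Du, J., Dick, J., Pan, Z. and Zhu, H. (2026). Fixed-horizon error rates for Array-RQMC Metropolis--Hastings. arXiv:2610.36431.

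\bibitem{duhe} Du, J. and He, Z. (2025). Unbiased Markov chain quasi-Monte Carlo for Gibbs samplers. \emph{SIAM/ASA J. Uncertain. Quantif.} \textbf{13} 1174--1199.

\bibitem{gs} Gelfand, A. E. and Smith, A. F. M. (1990). Sampling-based approaches to calculating marginal densities. \emph{J. Amer. Statist. Assoc.} \textbf{85} 398--409.

\bibitem{gc} Gerber, M. and Chopin, N. (2015). Sequential quasi Monte Carlo. \emph{J. R. Stat. Soc. Ser. B} \textbf{77} 509--579.

\bibitem{harase} Harase, S. (2021). A table of short-period Tausworthe generators for Markov chain quasi-Monte Carlo. \emph{J. Comput. Appl. Math.} \textbf{384} 113136.

\bibitem{hp} Holroyd, A. E. and Propp, J. (2010). Rotor walks and Markov chains. In \emph{Algorithmic Probability and Combinatorics}. Amer. Math. Soc. arXiv:0904.4507.

\bibitem{kn} Kushilevitz, E. and Nisan, N. (1997). \emph{Communication Complexity}. Cambridge Univ. Press.

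\bibitem{llt} L'Ecuyer, P., L\'ecot, C. and Tuffin, B. (2008). A randomized quasi-Monte Carlo simulation method for Markov chains. \emph{Oper. Res.} \textbf{56} 958--975.

\bibitem{ll} Litterer, C. and Lyons, T. (2012). High order recombination and an application to cubature on Wiener space. \emph{Ann. Appl. Probab.} \textbf{22} 1301--1327.

\bibitem{liu} Liu, S. (2023). Langevin quasi-Monte Carlo. arXiv:2309.12664.

\bibitem{mont} Montgomery, H. L. (1994). \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}. Amer. Math. Soc.

\bibitem{nied} Niederreiter, H. (1992). \emph{Random Number Generation and Quasi-Monte Carlo Methods}. SIAM.

\bibitem{nr} Novak, E. and Rudolf, D. (2013). Computation of expectations by Markov chain Monte Carlo methods. arXiv:1311.1899.

\bibitem{owen26} Owen, A. B. (2026). Randomized quasi-Monte Carlo integration. arXiv:2608.17143.

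\bibitem{ot} Owen, A. B. and Tribble, S. D. (2005). A quasi-Monte Carlo Metropolis algorithm. \emph{Proc. Natl. Acad. Sci. USA} \textbf{102} 8844--8849.

\bibitem{sw} Stein, E. M. and Wainger, S. (2001). Oscillatory integrals related to Carleson's theorem. \emph{Math. Res. Lett.} \textbf{8} 789--800.

\bibitem{tij} Tijdeman, R. (1980). The chairman assignment problem. \emph{Discrete Math.} \textbf{32} 323--330.

\bibitem{trib} Tribble, S. D. (2007). Markov chain Monte Carlo algorithms using completely uniformly distributed driving sequences. Ph.D. thesis, Stanford Univ.

\end{thebibliography}
\end{document}
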